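\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}

\title{On the complexity of existential B\"uchi arithmetic\\ in two coprime bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu\'epin, Haase and Worrell showed in 2019 that existential B\"uchi arithmetic in one base is $\NP$-complete. With two multiplicatively independent bases the full theory is undecidable, but Nieuwveld recently proved that its existential fragment is decidable when the bases are coprime. The complexity of this fragment remained unknown. We determine it: for all coprime $\alpha,\beta\ge2$, the existential fragment of $\mathsf{FO}(\Z;<,+,V_\alpha,V_\beta)$ is $\NEXP$-complete. For the upper bound we give certificates of exponential size. For the lower bound we show that existential formulas of size polynomial in $t$ can multiply numbers with $2^t$ bits.
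\end{abstract}

\section{Introduction}

Presburger arithmetic, the theory $\mathsf{FO}(\Z;<,+)$, has been known to be decidable since 1929. Its existential fragment is essentially integer programming and is $\NP$-complete. Much work has gone into finding out what can be added to this fragment without raising its complexity.

One such addition comes from automata theory. The \emph{B\"uchi predicate} $V_z(x,y)$ says that $x\ne0$ and that $y$ is the largest power of $z$ dividing $x$. Expanding Presburger arithmetic by $V_z$ gives \emph{B\"uchi arithmetic}, which is decidable and defines exactly the relations recognised by finite automata in base $z$~\cite{BHMV,Buchi}. Gu\'epin, Haase and Worrell~\cite{GHW} proved that its existential fragment is still in $\NP$. Chistikov, Mansutti and Starchak~\cite{CMS} showed that this remains true after adding the function $x\mapsto z^x$.

A second base changes the picture. For multiplicatively independent $\alpha$ and $\beta$, Villemaire~\cite{Villemaire} proved that $\mathsf{FO}(\Z;<,+,V_\alpha,V_\beta)$ is undecidable. Hieronymi and Schulz~\cite{HS} obtained the same conclusion for the weaker predicates $\alpha^\N$ and $\beta^\N$. Existential fragments behave better. Karimov et al.~\cite{KLNOW} gave an algorithm for $\exists\mathsf{FO}(\Z;<,+,\alpha^\N,\beta^\N)$, and Nieuwveld~\cite{N} then treated B\"uchi predicates.

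\begin{theorem}[\cite{N}]\label{thm:N}
If $\alpha,\beta\ge2$ are coprime, then $\exists\mathsf{FO}(\Z;<,+,V_\alpha,V_\beta)$ is decidable.
\end{theorem}

Both decidability results are stated without a complexity bound. To our knowledge, no elementary upper bound and no lower bound beyond $\NP$-hardness was known for the theory in Theorem~\ref{thm:N}. We close this gap.

\begin{theorem}\label{thm:main}
If $\alpha,\beta\ge2$ are coprime, then $\exists\mathsf{FO}(\Z;<,+,V_\alpha,V_\beta)$ is $\NEXP$-complete.
\end{theorem}

By the nondeterministic time hierarchy theorem, this theory is not in $\NP$. So a second base is provably more expensive than exponentiation in the first. As $x\in z^\N$ is expressed by $V_z(x,x)$, the theory of Karimov et al.\ is also in $\NEXP$ for coprime bases.

Both halves of the proof rest on the central idea of~\cite{N}. One sorts the variables into \emph{levels} by size. A large power of $\alpha$ can then be given any ratio to a power of $\beta$, by Kronecker's theorem. At the same time it can be given almost any residue modulo a much smaller power of $\beta$, by lifting the exponent. Baker's theorem identifies the groups of levels that must be handled together. Our upper bound recasts this strategy as a single certificate; it does not use Theorem~\ref{thm:N} or the lemmas in its proof. Our lower bound turns the same two freedoms into a means of computation.

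\begin{theorem}\label{thm:mult}
Let $\alpha,\beta\ge2$ be coprime. Given $t\ge1$, one can compute in time polynomial in $t$ an existential formula $\mu_t(x_1,x_2,x_3)$ that implies $x_3=x_1x_2$, and that holds whenever $x_3=x_1x_2$ and $0\le x_1,x_2,x_3\le2^{2^t}$.
\end{theorem}

We use three older ideas as well. The iterated application of Baker's theorem goes back to Stewart~\cite{Stewart}. To pass from Theorem~\ref{thm:mult} to hardness, we combine the encoding of subsets by quadratic congruences of Manders and Adleman~\cite{MA} with the arithmetic simulation of polynomial space of Bertoni, Mauri and Sabadini~\cite{BMS}.

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:system} reduces sentences to systems of equations, and Section~\ref{sec:cert} lists the properties of a certificate. Sections~\ref{sec:levels} and~\ref{sec:realise} show that certificates characterise solvability. Sections~\ref{sec:mult} and~\ref{sec:hard} contain the lower bound. Three technical proofs are in the appendices.

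\section{Preliminaries}\label{sec:prelim}

Throughout, $\alpha,\beta\ge2$ are fixed coprime integers, and all constants may depend on them. We write $\Z_{(z)}$ for the ring of rationals whose denominator is coprime to $z$. Congruences between rationals modulo a power of $z$ are taken in this ring. Euler's function is $\varphi$.

\subsection{Logic and complexity}

We write $\exists\mathsf{FO}(\Z;<,+,V_\alpha,V_\beta)$ for the set of true existential sentences of this structure. Hardness refers to polynomial-time many-one reductions. Integer constants may be written in binary, since $1$ is the only common power of $\alpha$ and $\beta$ and doubling is available. If $X$ is a power of $z\in\{\alpha,\beta\}$, then $X\mid u$ is expressed by
\[
u=0\ \lor\ \exists X'\colon V_z(u,X')\land X\le X'.
\]

\subsection{Linear algebra}

We use two standard facts~\cite{Schrijver}. By Cramer's rule, solving a rational linear system of dimension $O(n)$ multiplies bit lengths by at most $n^{O(1)}$. This covers sums and intersections of subspaces, and basic solutions of linear programs. By Gordan's theorem, for finitely many rational vectors either some linear functional is positive on all of them, or a non-trivial non-negative combination of them is zero.

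We also need bases adapted to two chains of subspaces
\[
0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_L=\U=A_0\supseteq\dots\supseteq A_{L+1}=0.
\]
For each pair $(\ell,m)$, choose a basis of $A_\ell\cap U_m$ modulo $(A_{\ell+1}\cap U_m)+(A_\ell\cap U_{m-1})$. The chosen vectors span $\U$, and by inclusion--exclusion there are $\dim\U$ of them. So they form a basis of $\U$ that contains a basis of every $A_\ell\cap U_m$. We call such a basis \emph{adapted}.

\subsection{Kronecker's theorem, Baker's theorem and lifting}

\begin{theorem}[Kronecker]\label{thm:kron}
Let $a$ and $b$ range over given infinite arithmetic progressions in $\N$. Then the numbers $\alpha^a/\beta^b$ are dense in $\R_{>0}$.
\end{theorem}

The next statement is Matveev's form~\cite{Matveev} of Baker's theorem, applied to $(y/x)\beta^b\alpha^{-a}-1$.

\begin{theorem}\label{thm:baker}
There is a constant $C$ with the following property. Let $g\ge1$ and $H\ge2$, let $x,y$ be non-zero integers with $|x|,|y|\le2^g$, and let $0\le a,b\le2H$ be integers. If $x\alpha^a\ne y\beta^b$, then $|x\alpha^a-y\beta^b|\ge\alpha^a2^{-Cg\log H}$.
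\end{theorem}

The following two lemmas are proved in Appendix~\ref{app:prelim}. The first is a quantitative version of the lifting lemma of~\cite{N}.

\begin{lemma}\label{lem:lift}
There is an integer $e_0\ge1$ with the following property. Let $M\ge1$ be coprime to $\alpha\beta$, let $J\ge e\ge e_0+\log_2M$, and let $y\equiv\beta^{b_0}\pmod{\alpha^e}$ with $b_0\in\N$. Then all $b$ in some infinite arithmetic progression satisfy
\[
\beta^b\equiv\beta^{b_0}\pmod M\qquad\text{and}\qquad\beta^b\equiv y\pmod{\alpha^J}.
\]
The same holds with $\alpha$ and $\beta$ exchanged.
\end{lemma}

The second plays the role of the Kronecker-type induction step of~\cite{N}. Call an integer vector $\mathbf x=(x_0,\dots,x_s)$ \emph{allowed} if $x_0$ is a power of $\alpha$ with exponent in a given infinite arithmetic progression, and $x_1,\dots,x_s$ lie in given residue classes. Define allowed vectors $\mathbf y=(y_0,\dots,y_{s'})$ in the same way, using $\beta$.

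\begin{lemma}\label{lem:approx}
Let $\Phi\colon\R^{1+s}\to\R^p$ and $\Psi\colon\R^{1+s'}\to\R^p$ be surjective linear maps with rational matrices. Let $\gamma>0$ be irrational and $\mathbf c\in\R^p$. Suppose that real vectors $\mathbf x^*,\mathbf y^*$ satisfy $x_0^*,y_0^*>0$ and $\Phi\mathbf x^*=\gamma\Psi\mathbf y^*$. Then there is a sequence of tuples $(T,\gamma',\mathbf x,\mathbf y)$, with $\mathbf x$ and $\mathbf y$ allowed, along which
\[
T\to\infty,\quad\gamma'\to\gamma,\quad\mathbf x/T\to\mathbf x^*,\quad\mathbf y/T\to\mathbf y^*,\quad\Phi\mathbf x-\gamma'\Psi\mathbf y\to\mathbf c.
\]
\end{lemma}

\section{Proof of the main theorem}

\subsection{Reduction to systems of equations}\label{sec:system}

A \emph{system} consists of an integer matrix $E$ with $d$ columns and, for each coordinate $k\le d$, a \emph{base} $z_k\in\{\alpha,\beta\}$ and a \emph{modulus} $\pi(k)\le d$. A coordinate is \emph{pure} if $\pi(k)=k$. We require that $\pi(k)$ is pure and has base $z_k$. Coordinates $1$ and $2$ are pure, with bases $\alpha$ and $\beta$, and $E$ contains the equation $w_1=w_2$.

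A \emph{solution} is a vector $\mathbf w\in\Z_{>0}^d$ with $E\mathbf w=\mathbf 0$ such that $w_k$ is a power of $z_k$ for pure $k$, and $w_{\pi(k)}\mid w_k$ for all $k$. In particular $w_1=w_2=1$.

\begin{lemma}\label{lem:system}
Truth of existential sentences reduces in nondeterministic polynomial time to solvability of systems.
\end{lemma}
\begin{proof}
Push negations to the atoms, and replace $\lnot V_z(x,y)$ by the formula $x=0\lor\exists y'\,(V_z(x,y')\land y'\ne y)$. Guess a set of literals that makes the formula true. For each atom $V_z(x,y)$ among them, guess $1\le a<z$ and replace the atom by $y=y'\land x=zx'+ay'$. Here $y'$ is a new pure variable of base $z$, and $x'$ is a new variable with modulus $y'$. Turn inequalities and disequalities into equations with slack variables. Guess the sign of every variable, remove those that are zero, and negate those that are negative. Finally, multiply constant terms by $w_1$ and give all remaining variables the modulus $1$.
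\end{proof}

For each coordinate $k$ we add two \emph{spare} pure coordinates, one of each base, that occur in no equation. In any solution we may set them to the largest powers of $\alpha$ and $\beta$ not exceeding $w_k$. Let $n\ge d$ bound the bit size of the resulting system. We may assume that $n$ exceeds any given constant.

\subsection{Properties for a certificate}\label{sec:cert}

A solution may be far too large to write down, so we record only its shape. A \emph{certificate} consists of the data below, subject to six properties.

It starts with a subspace $R\subseteq\Q^d$ that contains the rows of $E$. We call the elements of $\U=\Q^d/R$ \emph{forms}, and write $\xi_k$ for the class of the $k$th unit vector. For every linear map $v\colon\U\to\Q$, the vector $(v(\xi_k))_k$ lies in the kernel of $E$.

\medskip\noindent\textbf{Levels.}
Each coordinate receives a \emph{level} in $\{0,\dots,L\}$; higher levels will hold larger numbers. On each level $\ell$ we select a pure coordinate of base $\alpha$ and one of base $\beta$, and denote their forms by $X_\ell$ and $Y_\ell$. On level $0$ these are coordinates $1$ and $2$, and we write $\one=X_0=Y_0$.

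\begin{enumerate}
\item[1.] Every pure coordinate $k$ of level $\ell$ satisfies $\xi_k=\alpha^{c_k}X_\ell$ or $\xi_k=\beta^{c_k}Y_\ell$, according to its base, for some $c_k\in\N$.
\end{enumerate}

Put $f_k=z_k^{-c_{\pi(k)}}\xi_k$, and call the level of $\pi(k)$ the \emph{depth} of $k$. Let $U_\ell$ be the span of the $f_k$ of level at most $\ell$. For $\ell\ge1$, let $A_\ell$ be the span of the $f_k$ with base $\alpha$ and depth at least $\ell$. Define $B_\ell$ in the same way for $\beta$, and set $A_0=B_0=\U$ and $U_{-1}=0$.

\begin{enumerate}
\item[2.] For each $\ell$, some linear map $r_\ell\colon U_\ell\to\Q$ vanishes on $U_{\ell-1}$ and is positive on all $f_k$ of level $\ell$.
\item[3.] For each $\ell$, we have $A_\ell\cap U_\ell=\Q X_\ell$ and $B_\ell\cap U_\ell=\Q Y_\ell$.
\end{enumerate}

These imply $U_0=\Q\one$ and $A_\ell\cap U_{\ell-1}=B_\ell\cap U_{\ell-1}=0$.

\medskip\noindent\textbf{Families.}
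The levels $1,\dots,L$ are partitioned into intervals called \emph{families}. They correspond to the successive bottom families of~\cite{N}.

\begin{enumerate}
\item[4.] For each family $[i,j]$, the sum $U_{i-1}+(A_i\cap U_j)+(B_i\cap U_j)$ is direct.
\end{enumerate}

\begin{example}
Take the equations $u+w=Y$ and $w+w'=X$, where $X\in\alpha^\N$, $Y\in\beta^\N$ and $X\mid u$. They say that $w$ is the remainder of $Y$ modulo $X$. Suppose that $w,w',X$ are on level $1$ and that $u,Y$ are on level $2$. Then each level can be a family by itself: we may fix $X$ and $w$ first and find $Y$ by Lemma~\ref{lem:lift}. Now add the equation $Y=X'+w''$, with $X'\in\alpha^\N$ on level $2$ and $w''$ on level $1$. Then $Y-X'\in U_1$, and property~4 forces both levels into one family.
\end{example}

\noindent\textbf{Congruences.}
The certificate contains three bases of $\U$, all consisting of integer combinations of the $f_k$.
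\begin{itemize}
\item $\B_\alpha$ is adapted to $(A_\ell)$ and $(U_\ell)$ and contains every $X_\ell$.
\item $\B_\beta$ is adapted to $(B_\ell)$ and $(U_\ell)$ and contains every $Y_\ell$.
\item $\B$ is built up from $\{\one\}$. For each family $[i,j]$ in turn, we add $\B_\alpha\cap A_i\cap U_j$, then $\B_\beta\cap B_i\cap U_j$, and then some of the $f_k$ to reach a basis of $U_j$.
\end{itemize}
It also contains an integer $M\ge1$ coprime to $\alpha\beta$, an integer $e\ge e_0+\log_2M$, exponents $a_\ell,b_\ell\in\N$, and a linear map $\rho\colon\U\to\Q$ that is integral on $\B$. Write $[\chi:\phi]$ for the coefficient of $\phi\in\B_\alpha$ in a form $\chi$.

\begin{enumerate}
\item[5.] The following hold, as do their analogues for $\B_\beta$ with the two bases exchanged.
\begin{enumerate}
\item[a.] $\alpha^e[f_k:\phi]\in\Z_{(\alpha)}$ for all $k$ and all $\phi\in\B_\alpha$.
\item[b.] $[f_k:\one]\in\Z_{(\alpha)}$ for all $k$, and $[f_k:X_\ell]\in\Z_{(\alpha)}$ if $k$ has base $\alpha$ and depth $\ell$.
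\item[c.] $[Y_\ell:\one]\equiv\beta^{b_\ell}\pmod{\alpha^e}$ for all $\ell$.
\end{enumerate}
\item[6.] The coefficients of each $Mf_k$ in the basis $\B$ lie in $\Z[1/(\alpha\beta)]$, and so does each $\rho(f_k)$. Moreover $\rho(\one)=1$, and $\rho(X_\ell)\equiv\alpha^{a_\ell}$ and $\rho(Y_\ell)\equiv\beta^{b_\ell}$ modulo $M$.
\end{enumerate}

We write $c_k$ and $e$ in unary and everything else in binary. All six properties can then be checked in time polynomial in the size of the certificate, by linear algebra, linear programming and modular exponentiation.

The meaning of property~5 is as follows. Call a linear map $v\colon U_j\to\Q$ with $v(\one)=1$ \emph{$\alpha$-regular} if, for each $\ell\le j$, the value $v(X_\ell)$ is a power of $\alpha$ and
\[
v(\phi)\in\alpha^{2e}v(X_\ell)\,\Z_{(\alpha)}\qquad\text{for all }\phi\in\B_\alpha\cap A_\ell\cap U_j\text{ with }\phi\ne X_\ell.
\]
Define \emph{$\beta$-regular} likewise. If $v$ is $\alpha$-regular on $\U$ and property~5a holds, then expanding $f_k$ in $\B_\alpha$ gives
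\begin{equation}\label{eq:reg}
v(f_k)/v(X_\ell)-[f_k:X_\ell]\in\alpha^e\Z_{(\alpha)}\qquad\text{whenever }f_k\in A_\ell.
\end{equation}

\subsection{Levels and families of a solution}\label{sec:levels}

\begin{proposition}\label{prop:complete}
A solvable system has a certificate of size $2^{O(n^3)}$.
\end{proposition}
\begin{proof}
Let $\mathbf w$ be a solution whose spare coordinates are set as in Section~\ref{sec:system}.

\emph{Choosing the scale.}
For $h\ge n$, let $R_h$ be the span of the integer vectors that are orthogonal to $\mathbf w$ and have entries of absolute value at most $2^h$. It contains the rows of $E$. Sort the coordinates by value, and cut the list between any two neighbours whose ratio exceeds $2^h$. As $h$ grows, $R_h$ increases and cuts disappear, with fewer than $2n$ changes in total. So for one of the values $h=n2^{tn^2}$ with $0\le t<2n$, nothing changes between $h$ and $h'=2^{n^2}h$.

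Fix this $h$, and note that $\log h'=O(n^3)$. Take $R=R_h$, and let the levels be the pieces of the list in increasing order. The spare coordinates put pure coordinates of both bases on each level. Select the smallest of each base. The solution induces a linear map $w\colon\U\to\Q$.

Call a rational number \emph{short} if its bit length is at most $n^ch$. We enlarge the constant $c$ a bounded number of times, so $n^ch$ stays far below $h'$. A form is short if it is represented by a vector of short numbers. By Cramer's rule, all subspaces below have short bases. Our choice of $h$ gives three facts.
\begin{enumerate}
\item[(i)] A short form $\phi$ with $w(\phi)=0$ is zero, because $R_{h'}=R_h$.
\item[(ii)] Values on one level have ratio at most $2^{nh}$. Values on different levels have ratio greater than $2^{h'}$.
\item[(iii)] A short form $\phi\in U_\ell$ satisfies $|w(\phi)|\le2^sw(X_\ell)$, where $s=n^{O(1)}h$.
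\end{enumerate}
Property~1 follows from (i) and (ii), with $z_k^{c_k}$ short. Each $w(f_k)$ is then an integer divisible by $w(X_\ell)$ or $w(Y_\ell)$, according to the base of $k$, where $\ell$ is the depth of $k$. Hence:
\begin{enumerate}
\item[(iv)] A short form in $A_\ell$ has a short positive multiple that is an integer combination of the $f_k$ spanning $A_\ell$. The value of this multiple is divisible by $w(X_\ell)$. The same holds for $B_\ell$ and $Y_\ell$.
\end{enumerate}

\emph{Properties 2 and 3.}
Suppose that $r_\ell$ does not exist. By Gordan's theorem, a short non-trivial non-negative combination of the $f_k$ of level $\ell$ lies in $U_{\ell-1}$. Applying $w$ contradicts (ii) and (iii); for $\ell=0$ it contradicts positivity.

Next let $\phi\in A_\ell\cap U_\ell$ be short. By (iii) and (iv), $q=w(\phi)/w(X_\ell)$ is a short rational. So $\phi=qX_\ell$ by (i). The argument for $B_\ell$ is the same.

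\emph{Property 4.}
It suffices to find, for each $j\ge1$, some $i\in[1,j]$ for which the sum in property~4 is direct. We can then split off families from the top.

Suppose that there is no such $i$. Put
\[
H=\log_2w(X_j)\ge h',\qquad g_\ell=s+\log_2\big(w(X_j)/w(X_\ell)\big)\quad(0\le\ell\le j).
\]
For each $i\in[1,j]$ there are short forms $\phi\in A_i\cap U_j$ and $\psi\in B_i\cap U_j$, not both zero, with $\phi-\psi\in U_{i-1}$. Both are non-zero, since $A_i$ and $B_i$ meet $U_{i-1}$ trivially. Scale them as in (iv), and take $s=n^{O(1)}h$ large enough. Then
\[
w(\phi)=x\,w(X_i),\qquad w(\psi)=y\,w(Y_i),\qquad|w(\phi)-w(\psi)|\le2^sw(X_{i-1}),
\]
where $x,y$ are integers with $0<|x|,|y|\le2^{g_i}$.

If $w(\phi)=w(\psi)$, then $w(Y_i)\mid x$ by coprimality. This gives $\log_2w(X_i)\le2g_i$, and so $g_{i-1}\le s+H\le3g_i$. Otherwise, Theorem~\ref{thm:baker} gives $g_{i-1}\le g_i+s+Cg_i\log H$. In both cases $g_{i-1}\le C_1g_i\log H$ for a constant $C_1$. As $g_j=s$, we get
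\[
H\le g_0\le s\,(C_1\log H)^n.
\]
The function $H/(\log H)^n$ is increasing for $H\ge h'$. Therefore
\[
2^{n^2}=h'/h\le n^{O(1)}(C_1\log h')^n=2^{O(n\log n)},
\]
which is false for large $n$.

\emph{Properties 5 and 6.}
Choose short adapted bases $\B_\alpha$ and $\B_\beta$ containing the $X_\ell$ and the $Y_\ell$, respectively. This is possible by property~3. For $\phi\in\B_\alpha$, let $\ell(\phi)$ be the largest $\ell$ with $\phi\in A_\ell$. By (iv) we may assume that $\phi$ is an integer combination of the $f_k$ and that $w(X_{\ell(\phi)})\mid w(\phi)$. Treat $\B_\beta$ likewise, and build $\B$. Choose a short $M$ that satisfies the first clause of property~6. Then choose $e\ge e_0+\log_2M$ such that property~5a holds for both bases and $(\alpha\beta)^e$ is short.

Now replace each $\phi\in\B_\alpha$ other than the $X_\ell$ by $\phi-qX_{\ell(\phi)}$, where $q$ is the remainder of $w(\phi)/w(X_{\ell(\phi)})$ modulo $\alpha^{2e}$. Do the same for $\B_\beta$, and update $\B$. The bases stay short and adapted, because $\phi\notin U_{\ell(\phi)}$. Their $\Z$-spans do not change, so $M$ and $e$ remain valid.

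By (ii), $\alpha^{2e}w(X_\ell)$ divides $w(X_{\ell+1})$. So $w$ is now $\alpha$-regular, and likewise $\beta$-regular. Let $a_\ell$ and $b_\ell$ be the exponents of $w(X_\ell)$ and $w(Y_\ell)$, reduced modulo $\varphi(M\beta^e)$ and $\varphi(M\alpha^e)$, respectively. Properties~5b and~5c follow from~\eqref{eq:reg} with $v=w$.

Finally, put $\rho(\one)=1$, and let $\rho(\phi)$ be the remainder of $w(\phi)$ modulo $M$ for the other $\phi\in\B$. Then $\rho(f_k)-w(f_k)\in\Z[1/(\alpha\beta)]$, which gives property~6. All the data are short, and $h=2^{O(n^3)}$.
\end{proof}

\subsection{From a certificate to a solution}\label{sec:realise}

\begin{proposition}\label{prop:sound}
A system that has a certificate is solvable.
\end{proposition}
\begin{proof}
We construct a linear map $v\colon\U\to\Q$ such that
\begin{enumerate}
\item[(a)] $v$ is $\alpha$-regular and $\beta$-regular;
\item[(b)] on $\B$, the values of $v$ are integers congruent to those of $\rho$ modulo $M$;
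\item[(c)] every $v(f_k)$ is positive.
\end{enumerate}
This is enough. By (b) and property~6, we have $v(f_k)\in\Z[1/(\alpha\beta)]$. By~\eqref{eq:reg} and property~5b, $v(f_k)$ is then an integer. For the same reason it is divisible by $v(X_\ell)$ or $v(Y_\ell)$, according to the base of $k$, where $\ell$ is the depth of $k$. So $(v(\xi_k))_k$ is a solution by property~1.

On $U_0$, set $v(\one)=1$; here (c) holds by property~2. Now let $[i,j]$ be a family, and suppose that $v$ satisfies (a)--(c) on $U_{i-1}$. We extend it to $U_j$. Write $A=A_i\cap U_j$ and $B=B_i\cap U_j$.

\emph{Step 1: target residues.}
Let $\tau_\alpha\colon\U\to\Q$ be the linear map that agrees with $v$ on $U_{i-1}$ and vanishes on $\B_\alpha\setminus U_{i-1}$. It vanishes on $A$, and it sends $\B_\alpha\setminus\{\one\}$ into $\alpha^{2e}\Z_{(\alpha)}$. By property~5, it sends $\B$ into $\Z_{(\alpha)}$, and $\tau_\alpha(Y_\ell)\equiv\beta^{b_\ell}\pmod{\alpha^e}$. Define $\tau_\beta$ symmetrically. For each $\phi\in\B$ in $U_j\setminus U_{i-1}$, we shall choose an integer $v(\phi)$ with
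\begin{equation}\label{eq:target}
v(\phi)\equiv\rho(\phi)\ \ (\mathrm{mod}\ M),\quad
v(\phi)\equiv\tau_\alpha(\phi)\ \ (\mathrm{mod}\ \alpha^J),\quad
v(\phi)\equiv\tau_\beta(\phi)\ \ (\mathrm{mod}\ \beta^J).
\end{equation}
Fix $J\ge e$ so large that~\eqref{eq:target} forces $v(\phi)\in\alpha^{2e}v(X_{i-1})\Z_{(\alpha)}$ for all $\phi\in\B_\alpha$ in $U_j\setminus U_{i-1}$, and likewise for $\beta$. This is possible because $\tau_\alpha$ vanishes on these forms, and they are fixed rational combinations of $\B$. So~\eqref{eq:target} gives (b), as well as the regularity conditions for all $\ell<i$.

Call a linear map $v_\alpha$ on $A\cap U_\ell$ \emph{admissible} if its values on $\B_\alpha\cap A\cap U_\ell$ are integers and the following hold.
\begin{itemize}
\item These values satisfy the congruences~\eqref{eq:target} modulo $M$ and $\beta^J$.
\item For $i\le m\le\ell$, the value $v_\alpha(X_m)$ is a power of $\alpha$.
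\item For $i<m\le\ell$, the values on basis forms in $U_m\setminus U_{m-1}$ are divisible by $\alpha^{2e}v_\alpha(X_{m-1})$.
\end{itemize}
Define admissible maps $v_\beta$ on $B\cap U_\ell$ symmetrically. By property~3, admissibility on $A$ and $B$ gives the regularity conditions for the levels $i,\dots,j$.

An admissible $v_\alpha$ on $A\cap U_{\ell-1}$ has many admissible extensions to $A\cap U_\ell$. By Lemma~\ref{lem:lift}, the exponent of $v_\alpha(X_\ell)$ may be any element of some infinite arithmetic progression. By the Chinese remainder theorem, each other new value may be any element of some residue class. These are the allowed vectors of Lemma~\ref{lem:approx}.

\emph{Step 2: a real solution.}
We claim that for $i-1\le\ell\le j$ there are admissible maps $v_\alpha,v_\beta$, a real $\gamma>0$ and a linear map $r\colon U_\ell\to\R$ such that
\begin{equation}\label{eq:real}
r=0\text{ on }U_{i-1},\qquad r=v_\alpha\text{ on }A\cap U_\ell,\qquad r=\gamma v_\beta\text{ on }B\cap U_\ell,
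\end{equation}
and $r$ is positive on all $f_k$ of levels $i,\dots,\ell$.

The case $\ell=i-1$ is trivial. Assume the claim for $\ell-1$. By property~4 and since positivity is an open condition, we may perturb $\gamma$ and $r$ so that $\gamma$ is irrational. Let $A^*$ be the span of the members of $\B_\alpha$ in $(A\cap U_\ell)\setminus U_{\ell-1}$, and define $B^*$ likewise. Both spaces inject into $U_\ell/U_{\ell-1}$. Choose a basis of the intersection of their images, and lift it to $\phi_1,\dots,\phi_p\in A^*$ and to $\psi_1,\dots,\psi_p\in B^*$. Then $\chi_q=\phi_q-\psi_q\in U_{\ell-1}$ for $1\le q\le p$.

Identify maps $\mathbf x$ on $A^*$ and $\mathbf y$ on $B^*$ with their vectors of values on the basis forms, starting with $X_\ell$ and $Y_\ell$. Apply Lemma~\ref{lem:approx} with
\[
\Phi\mathbf x=(\mathbf x(\phi_q))_q,\quad\Psi\mathbf y=(\mathbf y(\psi_q))_q,\quad
\mathbf x^*=r_\ell|_{A^*},\quad\mathbf y^*=\gamma^{-1}r_\ell|_{B^*},\quad\mathbf c=(r(\chi_q))_q.
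\]
Its hypotheses hold by property~2. Each tuple $(T,\gamma',\mathbf x,\mathbf y)$ of the resulting sequence extends $v_\alpha$ and $v_\beta$ admissibly. By property~4, the equations~\eqref{eq:real} with $\gamma'$ in place of $\gamma$ define a linear map $r'$ on
\[
S_\ell=U_{i-1}\oplus(A\cap U_\ell)\oplus(B\cap U_\ell).
\]
The space $S_\ell\cap U_{\ell-1}$ is spanned by $S_{\ell-1}$ and the $\chi_q$. So along the sequence, $r'\to r$ on $S_\ell\cap U_{\ell-1}$ and $r'/T\to r_\ell$ on $S_\ell$.

Extend $r'$ by $r$ on a complement of $S_\ell\cap U_{\ell-1}$ in $U_{\ell-1}$, and by $Tr_\ell$ on a complement of $S_\ell+U_{\ell-1}$ in $U_\ell$. Then $r'\to r$ on $U_{\ell-1}$ and $r'/T\to r_\ell$ on $U_\ell$. Far enough along the sequence, $r'$ is positive on all $f_k$ of levels $i,\dots,\ell$. This proves the claim.

\emph{Step 3: scaling.}
Take the data of the claim for $\ell=j$. By Theorem~\ref{thm:kron}, we can let $a,b\to\infty$ so that
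\[
\alpha^a\equiv1\pmod{M\beta^J},\qquad\beta^b\equiv1\pmod{M\alpha^J},\qquad\beta^b/\alpha^a\to\gamma.
\]
Set $v=\alpha^av_\alpha$ on $A$ and $v=\beta^bv_\beta$ on $B$. These maps are still admissible. Once $a,b\ge J$, they satisfy all of~\eqref{eq:target}, because $\tau_\alpha$ vanishes on $A$ and $\tau_\beta$ vanishes on $B$.

For each remaining $\phi\in\B$ in $U_j\setminus U_{i-1}$, let $v(\phi)$ be a solution of~\eqref{eq:target} nearest to $\alpha^ar(\phi)$. Now (a) and (b) hold on $U_j$. Moreover $v/\alpha^a\to r$ on $U_j$, so (c) holds for large $a$.
\end{proof}

By Lemma~\ref{lem:system} and Propositions~\ref{prop:complete} and~\ref{prop:sound}, an existential sentence can be decided by guessing a system and a certificate. This proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Multiplying exponentially long numbers}\label{sec:mult}

From here on, capital letters denote integer variables. Suppose that $X$ is a huge power of $\alpha$ and that $u=xX$. Lemma~\ref{lem:lift} lets us prescribe the residue of $X$ modulo a power $Q$ of $\beta$. The residue of $u$ then contains the product of $x$ and the prescribed number. To exploit this, we must bound $x=u/X$ from above, while allowing it to have exponentially many bits.

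\begin{lemma}\label{lem:near}
There is an integer constant $\kappa\ge2$ and, for $t\ge1$, an existential formula $\mathrm{Near}_t(X,Z)$ with $O(t)$ atoms such that:
\begin{enumerate}
\item[(i)] $\mathrm{Near}_t(X,Z)$ implies $X\in\alpha^\N$ and $Z\le\kappa^{4^t}X$;
\item[(ii)] every infinite arithmetic progression in $\N$ contains an $a$ such that $\mathrm{Near}_t(\alpha^a,Z)$ holds for some $Z\ge2^{2^t}\alpha^a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k_0\ge6$ be a large constant. The formula asserts that there are $X_0,\dots,X_{2t}\in\alpha^\N$ with $X_{2t}=X$ and $Z\le\alpha^{k_0}X_0$. For each $j<2t$ it further asserts that there are $Y_j\in\beta^\N$ with $Y_j\ge X_j$, multiples $u,u'$ of $X_j$, and multiples $v,v'$ of $Y_j$, such that
\begin{equation}\label{eq:near}
0<v,v'\le Z,\qquad0<u-v\le X_{j+1},\qquad0<v'-u'\le X_{j+1}.
\end{equation}

(i) The determinant $uv'-u'v=(u-v)v'+v(v'-u')$ is positive, at most $2ZX_{j+1}$, and divisible by $X_jY_j$. Hence $X_j^2\le2ZX_{j+1}$, that is,
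\[
2Z/X_{j+1}\le(2Z/X_j)^2.
\]
So we may take $\kappa=2\alpha^{k_0}$.

(ii) Put $k_{j+1}=\lfloor3k_j/2\rfloor$ and $K_j=\alpha^{k_j}$. Since $k_{j+1}\ge\sqrt2\,k_j$, we have $K_{2t}\ge2^{2^t}$. Let $X\in\alpha^\N$ and $Y\in\beta^\N$ have ratio $\theta=Y/X\in(1,2)$. Set $Z=K_{2t}X$ and $X_j=Z/K_j$. Let $Y_j$ be $Y$ times the least power of $\beta$ that is at least $X_j/X$. Then $Y_j/X_j=\sigma_j\theta$, where $\sigma_j\in[1,\beta)$ does not depend on $X$ or $Y$.

Put $N_j=\lfloor K_j/(2\beta)\rfloor$ and $\delta_j=X_{j+1}/X_j\ge K_j^{-1/2}$. Call $\theta$ \emph{good for $j$} if there are integers $1\le y,y'\le N_j$ such that the fractional parts of $-y\sigma_j\theta$ and $y'\sigma_j\theta$ lie in $(0,\delta_j)$. In that case~\eqref{eq:near} holds with
\[
v=yY_j,\quad u=\lceil y\sigma_j\theta\rceil X_j,\quad v'=y'Y_j,\quad u'=\lfloor y'\sigma_j\theta\rfloor X_j.
\]

By Dirichlet's theorem, $|q\sigma_j\theta-p|<1/N_j$ for some coprime $p,q$ with $1\le q\le N_j$. The points $y\sigma_j\theta$ with $1\le y\le q$ then come within $1/q$ of every multiple of $1/q$, modulo $1$. So $\theta$ is good for $j$ unless $q\le3/\delta_j\le3K_j^{1/2}$.

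For fixed $q$, the $\theta\in(1,2)$ with $q\sigma_j\theta$ within $1/N_j$ of an integer form a set of measure at most $6/N_j$. The $\theta$ that are not good for $j$ therefore have measure $O(K_j^{-1/2})$. For large $k_0$, these bounds sum to less than $1$, whatever $t$ is. So the $\theta$ that are good for all $j<2t$ form a non-empty open set. By Theorem~\ref{thm:kron}, this set contains some $\beta^b/\alpha^a$ with $a$ in the given progression.
\end{proof}

Lower bounds are easier to express. Let $\mathrm{Sq}(x,y)$ say that some $w$ with $0<w\le y$ is divisible by a power of $\alpha$ and by a power of $\beta$, both at least $x$. For $x\ge0$, this formula implies $y\ge x^2$ by coprimality, and it holds for all large $y$. Chaining $2t$ copies, starting from $\kappa+1$, gives a formula $\mathrm{Big}_t(P)$ that implies $P>\kappa^{4^t}$ and holds for all large $P$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
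Let $P\in\beta^\N$ satisfy $\mathrm{Big}_t(P)$. Let $\mathrm{Mul}(x,C,D)$ say that $0\le x<P$, that $C$ and $D$ are non-negative multiples of $P$, and that there are $Q\in\beta^\N$ and $X,Z,u$ with
\begin{gather*}
\mathrm{Sq}(P+C+D,Q),\qquad\mathrm{Near}_t(X,Z),\qquad X\mid u,\qquad0\le u\le Z,\\
X\equiv1+C\pmod Q,\qquad u\equiv x+D\pmod Q.
\end{gather*}

Suppose that this formula holds. By Lemma~\ref{lem:near}(i), $u=x'X$ with $0\le x'<P$. Thus
\[
x+D\equiv x'(1+C)\pmod Q.
\]
As $P\mid Q$, reducing modulo $P$ gives $x'=x$. So $D\equiv xC\pmod Q$. Both sides lie in $[0,Q)$, and hence $D=xC$.

Conversely, suppose that $P>2^{2^t}$ and $P\ge\beta^{e_0}$. Let $0\le x\le2^{2^t}$, let $C\ge0$ be a multiple of $P$, and let $D=xC$. Choose any large enough $Q$. Since $1+C\equiv1\pmod{\beta^{e_0}}$, Lemma~\ref{lem:lift} with $M=1$ gives a progression of exponents $a$ with $\alpha^a\equiv1+C\pmod Q$. Take $X=\alpha^a$ and $Z$ from Lemma~\ref{lem:near}(ii), and put $u=xX$. Then $\mathrm{Mul}(x,C,D)$ holds.

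Finally, let $\mu_t(x_1,x_2,x_3)$ be the formula
\[
\exists P,C,D\colon P\in\beta^\N\land\mathrm{Big}_t(P)\land\mathrm{Mul}(x_2,P,C)\land\mathrm{Mul}(x_1,C,D)\land\mathrm{Mul}(x_3,P,D).
\]
It implies $x_1x_2P=D=x_3P$. In the stated range, it holds for any large enough $P$.
\end{proof}

\subsection{The hardness argument}\label{sec:hard}

A \emph{straight-line program} starts from the constant $1$ and applies addition, subtraction, multiplication and integer division, with all intermediate values in $\N$. A program of length $s$ produces values at most $2^{2^s}$. The next lemma is essentially due to Bertoni, Mauri and Sabadini~\cite{BMS}. We prove it in the form we need in Appendix~\ref{app:slp}.

\begin{lemma}\label{lem:slp}
Let $f$ map words to natural numbers. Suppose that the binary expansion of $f(\omega)$, which may be exponentially long, is output by a transducer using polynomial work space. Then a straight-line program with value $f(\omega)$ can be computed from $\omega$ in polynomial time.
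\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a language in $\NEXP$. Its exponentially padded version is in $\NP$, and Subset Sum is $\NP$-hard under logspace reductions. So a polynomial-space transducer maps each word $\omega$ to positive integers $a_1,\dots,a_m,a$ with the following property: $\omega$ is in the language if and only if $a=\sum_{i\in S}a_i$ for some $S\subseteq\{1,\dots,m\}$.

Put $W=1+a+\sum_ia_i$, and let $k$ be the bit length of $2mW$. Let $q_i$ be the $k$th power of the $i$th prime, and define
\[
N=\prod_{i=1}^mq_i,\qquad c=\sum_{i=1}^m\Big\lceil\frac{q_ia_i}{W}\Big\rceil\frac{N}{q_i}.
\]
The solutions of $x^2\equiv x\pmod N$ correspond to the subsets $S$, with $x\equiv1\pmod{q_i}$ for $i\in S$ and $x\equiv0\pmod{q_i}$ otherwise. For such $x$, the product $xc$ is congruent modulo $N$ to
\[
\sum_{i\in S}\Big\lceil\frac{q_ia_i}{W}\Big\rceil\frac{N}{q_i}
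=\frac NW\Big(\sum_{i\in S}a_i+\eta\Big),\qquad0\le\eta\le\sum_{i=1}^m\frac W{q_i}<1.
\]
This number lies in $[0,N)$. Hence $\omega$ is in the language if and only if
\begin{equation}\label{eq:hard}
\exists x\colon\quad0\le x<N,\qquad(x^2-x)\bmod N=0,\qquad\big\lfloor W\cdot(xc\bmod N)/N\big\rfloor=a.
\end{equation}

Iterated multiplication and division are computable in logarithmic space~\cite{HAB}. So $N$, $c$, $W$ and $a$ are computable from $\omega$ in polynomial space, and Lemma~\ref{lem:slp} gives straight-line programs for them.

Introduce a variable for each intermediate value of these programs and of~\eqref{eq:hard}. Write each division as $y=y'q+r\land0\le r<y'$. This yields polynomially many linear constraints and equations $x_3=x_1x_2$. The resulting system is solvable if and only if~\eqref{eq:hard} holds. In that case it has a solution in $[0,2^{2^t}]$, for some $t$ polynomial in $|\omega|$. Replace each equation $x_3=x_1x_2$ by $\mu_t(x_1,x_2,x_3)$. By Theorem~\ref{thm:mult}, the existential sentence obtained is true if and only if $\omega$ is in the language.
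\end{proof}

\section{Conclusion}

We have shown that existential B\"uchi arithmetic in two fixed coprime bases is $\NEXP$-complete. The two bounds describe the same phenomenon. Proposition~\ref{prop:complete} shows that a solution has a gap between its scales beyond some threshold with exponentially many bits, after which its levels can be pulled apart freely. Lemma~\ref{lem:near} shows that short formulas can keep two numbers a bounded but exponential number of digits apart. Those digits leave room for a full computation.

The lower bound uses divisibility by powers of both bases, in the determinant of Lemma~\ref{lem:near} and in the formula $\mathrm{Mul}$. It therefore does not apply to $\exists\mathsf{FO}(\Z;<,+,\alpha^\N,\beta^\N)$ or to $\exists\mathsf{FO}(\Z;<,+,V_\alpha,\beta^\N)$. For coprime bases, both theories are $\NP$-hard and lie in $\NEXP$ by Theorem~\ref{thm:main}. We do not determine their exact complexity.

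\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Put $\lambda=\varphi(\alpha^2)$ and $g=\beta^{\lambda\varphi(M)}$, so that $g\equiv1\pmod M$. For each prime $p\mid\alpha$ we have $\beta^\lambda\equiv1\pmod{p^2}$. Lifting the exponent gives
\[
\nu_p(\beta^{\lambda k}-1)=\nu_p(\beta^\lambda-1)+\nu_p(k)\qquad(k\ge1).
\]
Take $e_0\ge\nu_p(\beta^\lambda-1)$ for all these primes. Then $\nu=\nu_p(g-1)\le e_0+\log_2M\le e$. For $j\ge\nu$, the order of $g$ modulo $p^j$ is $p^{j-\nu}$. So $g$ generates all residues modulo $p^j$ that are $1$ modulo $p^\nu$.

These orders are coprime for distinct $p$. By the Chinese remainder theorem, $g^k\equiv y\beta^{-b_0}\pmod{\alpha^J}$ holds for all $k$ in some infinite arithmetic progression. Take $b=b_0+\lambda\varphi(M)k$. Finally, enlarge $e_0$ so that it also works with the bases exchanged.
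\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By Theorem~\ref{thm:kron}, we can let allowed values $x_0,y_0$ tend to infinity with $x_0/y_0\to x_0^*/y_0^*$. Put $T=x_0/x_0^*$, and round the other coordinates of $T\mathbf x^*$ and $T\mathbf y^*$ to allowed values. Then $\Phi\mathbf x-\gamma\Psi\mathbf y=o(T)$. It remains to choose $\gamma'\to\gamma$ and to make changes of size $o(T)$ so that
\[
\Delta=\Phi\mathbf x-\gamma'\Psi\mathbf y-\mathbf c
\]
tends to zero. Note that $\Delta=o(T)$ for all such choices.

Let $F=\Phi(\{x_0=0\})$ and $G=\Psi(\{y_0=0\})$. These are rational subspaces of $\R^p$ of codimension at most $1$. Keeping $x_0$ and $y_0$ fixed, we can add to $\Phi\mathbf x$ any element of a full lattice $\Lambda_F\subseteq F$, and to $\Psi\mathbf y$ any element of a full lattice $\Lambda_G\subseteq G$. Elements of size $o(T)$ require changes of size $o(T)$.

We first bring $\Delta$ within $o(1)$ of $F\cap G$. There are three cases, according to the codimension of $F\cap G$.

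\emph{Codimension $0$.} Take $\gamma'=\gamma$.

\emph{Codimension $1$.} Let $f$ be a linear functional with kernel $F\cap G$. This kernel equals $F$ or $G$. By surjectivity, either $f(\Phi\mathbf x)$ is a non-zero multiple of $x_0$, or $f(\Psi\mathbf y)$ is a non-zero multiple of $y_0$. In both cases $f(\Phi\mathbf x^*)=\gamma f(\Psi\mathbf y^*)\ne0$. So
\[
\gamma'=\frac{f(\Phi\mathbf x)-f(\mathbf c)}{f(\Psi\mathbf y)}
\]
tends to $\gamma$ and gives $f(\Delta)=0$.

\emph{Codimension $2$.} Let $f$ and $g$ be rational functionals with kernels $G$ and $F$, respectively. Scale them so that $f(\Lambda_F)=g(\Lambda_G)=\Z$. Put $N_1=f(\Psi\mathbf y)$ and $N_2=g(\Phi\mathbf x)-g(\mathbf c)$. These numbers depend only on $y_0$ and $x_0$, and $|N_1|,|N_2|\to\infty$. We have
\[
f(\Delta)=f(\Phi\mathbf x)-f(\mathbf c)-\gamma'N_1,\qquad
g(\Delta)/\gamma'=N_2/\gamma'-g(\Psi\mathbf y).
\]
On any fixed compact interval $I\subset\R_{>0}$ of positive length, the curves $u\mapsto(N_1u,N_2/u)$ become equidistributed modulo $\Z^2$. Indeed,
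\[
\int_I\exp\big(2\pi\mathrm i\,(k_1N_1u+k_2N_2/u)\big)\,du\to0\qquad\text{for all }(k_1,k_2)\in\Z^2\setminus\{\mathbf 0\}.
\]
This follows from van der Corput's second derivative estimate if $k_2\ne0$, and by direct integration otherwise. Shrinking $I$ slowly to $\gamma$, we find $\gamma'\to\gamma$ for which both $f(\Delta)$ and $g(\Delta)/\gamma'$ are within $o(1)$ of integers. These integers are $o(T)$, and we remove them using $\Lambda_F$ and $\Lambda_G$.

Finally, $\Lambda=\Lambda_F\cap\Lambda_G$ is a full lattice in $F\cap G$. As $\gamma$ is irrational, $\Lambda+\gamma\Lambda$ is dense in $F\cap G$. By compactness of $(F\cap G)/\Lambda$, for each $\varepsilon>0$ there is a finite set $\Lambda'\subseteq\Lambda$ such that $\Lambda+\gamma\Lambda'$ is $\varepsilon$-dense. Since $\gamma'\to\gamma$, changing $\Phi\mathbf x$ by an element of $\Lambda$ of size $o(T)$ and $\Psi\mathbf y$ by an element of $\Lambda'$ eventually gives $|\Delta|<2\varepsilon$. Now let $\varepsilon$ tend to zero slowly.
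\end{proof}

\section{Proof from Section~\ref{sec:hard}}\label{app:slp}

\begin{proof}[Proof of Lemma~\ref{lem:slp}]
The number $f(\omega)$ has at most $2^k$ bits, with $k$ polynomial in $|\omega|$. Whether its $i$th bit is $1$ can be decided in polynomial space. The standard reduction to quantified Boolean formulas therefore computes a formula $\Theta$ that expresses this, whose free variables $b_0,\dots,b_{k-1}$ are the bits of $i$. We may assume that $\Theta$ uses only $\lnot$, $\land$ and $\forall$, and that its variables are $b_0,\dots,b_{m-1}$.

Put $N=2^m$, and identify each $i<N$ with the assignment given by its bits. The \emph{table} of a formula $\psi$ is the polynomial
\[
F_\psi(T)=\sum_{i<N,\ i\models\psi}T^i.
\]
Then $f(\omega)=F_\Theta(2)\bmod2^{2^k}$, so it suffices to compute $F_\Theta(2)$.

The constant true has table $\prod_{l<m}(1+T^{2^l})$. The variable $b_j$ has table $T^{2^j}\prod_{l\ne j}(1+T^{2^l})$. Negation is subtraction from the table of true. The formula $\forall b_j\,\psi$ is the conjunction of two formulas whose tables are
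\[
(1+T^{2^j})\,F_{\psi\land\lnot b_j}(T)\qquad\text{and}\qquad(1+T^{2^j})\,T^{-2^j}F_{\psi\land b_j}(T).
\]
At a given integer $T\ge2$, each of these steps costs $O(m)$ operations. Only conjunction remains.

Let $F=\sum_if_iT^i$ and $G=\sum_ig_iT^i$ be tables. Put $U=T^N$ and $S=T^{4N^2}$, and suppose that $F(S)$ and $G(S)$ are known. Then
\begin{gather*}
F(T')=F(S)\bmod(S-T')\qquad\text{for }T'\in\{T,TU\},\\
\widetilde G:=\sum_{i<N}g_iU^{N-1-i}=\big(U^{N-1}G(S)\big)\bmod(US-1).
\end{gather*}
In each case the congruence is immediate, and the left-hand side is smaller than the modulus. View the product $F(TU)\,\widetilde G$ as a polynomial in $U$. Each coefficient is at most $\sum_{i<N}T^i<U$, and the coefficient of $U^{N-1}$ is $\sum_if_ig_iT^i$. So the table of the conjunction has the value
\[
\big\lfloor F(TU)\,\widetilde G/U^{N-1}\big\rfloor\bmod U
\]
at $T$. This takes $O(m)$ operations.

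Suppose that $s$ conjunctions are needed in total. Compute $T_0=2$ and $T_{r+1}=T_r^{4N^2}$ for $r<s$ by repeated squaring. Begin by evaluating tables at $T_s$. At each conjunction, pass from the current point $T_{r+1}$ to $T_r$, and convert all stored values using the first identity above. We end with $F_\Theta(2)$ after polynomially many operations.
\end{proof}

\end{document}
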